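\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\dk}{\mathsf{d}_k}
\newcommand{\dw}{\mathsf{d}_\omega}

\title{The threshold for negative refraction in the relativistic electron gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the ideal relativistic electron gas carries a lossless transverse wave with a negative index of refraction. We use the random phase approximation, with recoil and vacuum polarization kept exactly. The photonic mode with $n_{\rm eff}=-1$ that has been reported for this model does not exist. We prove that every lossless wave has $0<n_{\rm eff}<1$ at any nonzero temperature, and also at zero temperature up to a critical chemical potential $\xi_c\simeq434\,mc^2$, which solves an elementary equation. This threshold is sharp. Above it, the degenerate gas has lossless waves with $-1<n_{\rm eff}<-1+2\alpha/\pi$, although they lie too close to the pair-creation edge to be observed. We also prove that the ideal charged Bose gas has no lossless transverse wave of negative index.
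\end{abstract}

\maketitle

\section{Introduction}

In the left-handed materials (LHM's) conceived by Veselago \cite{Veselago}, and later built from arrays of resonators \cite{Smith}, the energy of a wave flows against its wavevector. In a local medium, this happens when the permittivity and the permeability are both negative. When the response depends on the wavevector, its division into electric and magnetic parts is a convention, and one must look directly for a solution of Maxwell's equations with negative group velocity \cite{AG}. We call such a solution a backward wave.

Building on Refs.~\cite{earlier}, de Carvalho, Reis, and Szilard \cite{CRS} argued that the relativistic electron gas (REG) is a natural LHM. In the random phase approximation (RPA), they found effective responses that are both negative below the plasmon frequency, and inferred a lossless photonic mode on the light cone with index $n_{\rm eff}=-1$. The same conclusion was then drawn for the charged Bose gas \cite{Bose}.

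Other studies point the opposite way. The RPA response has long been known \cite{Tsytovich,Jancovici,SS}, and its value on the light cone is a nonzero photon mass \cite{BS}. When recoil is neglected, the transverse dispersion curve rises monotonically \cite{BS}, and Liu {\it et al.} \cite{Liu} found no propagating mode in the negative-index region of the hard-thermal-loop plasma. These approximations discard pair creation. McOrist, Melrose, and Weise \cite{MMW} kept it, and found numerically that the transverse branch of a superdense gas runs into the pair continuum, but did not study its slope there. Backward waves have been obtained by adding viscosity \cite{Amariti} or a chiral imbalance \cite{Sadofyev}. Finally, it has been argued that causality forbids them in every transparent, isotropic, nongyrotropic medium \cite{Forcella}; we will see that this argument leaves out the decisive term.

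Here we settle the question in the model of Ref.~\cite{CRS}, with no further approximation. Let $T$ be the temperature, $\xi$ the chemical potential, $p_F$ the Fermi momentum, and $a=\alpha/\pi$, with $\hbar=c=1$. Under the conditions (\ref{hyp}), which exclude only scales near the Landau pole, we prove the following.

(A) There is no transverse wave on the light cone. Every lossless transverse wave has positive energy and $|n_{\rm eff}|<1$.

(B) If $T>0$, or if $T=0$ and $\xi\le\xi_c$, every such wave has $0<n_{\rm eff}<1$. Here $\xi_c$ is the unique solution of $a\Phi(\xi_c/m)=1$, with $\Phi$ given by eq.~(\ref{Phi}).

(C) If $T=0$ and $\xi>\xi_c$, lossless backward waves exist. All of them have $-1<n_{\rm eff}<-1+2a$, and their frequency is below the pair-creation edge by less than $p_Fe^{-0.9/a^2}$.

Statement (A) corrects Ref.~\cite{CRS}; its first sentence is already implicit in Ref.~\cite{BS}. The main results are (B) and (C), which together give a necessary and sufficient condition for lossless negative refraction.

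Section \ref{ER} relates the effective responses to the flow of energy. In section \ref{PROP}, we locate the lossless waves and bound their energy flux. Section \ref{NEG} derives the threshold, section \ref{SNELL} treats an interface, and section \ref{CONC} concludes. The appendices contain two auxiliary calculations and the Bose gas.

\section{Effective responses and energy flow}
\label{ER}

Take the wavevector $\vec q$ along $z$, and write $k=|\vec q|$ and $s=\omega^2-k^2$. For a particle of momentum $\vec p$, let $E=\sqrt{p^2+m^2}$, $u=p_z/p$, and $x=E\omega-p_zk$. Brackets $\langle\cdot\rangle$ denote the average over $-1\le u\le1$. We use the invariant measure
\be
d\sigma=\frac{d^3p}{\pi E}=2\,dE\,dp_z=4p\,dE\,\frac{du}{2}.
\ee
In the RPA, the inverse transverse propagator is \cite{BS,SS}
\begin{align}
D&=s\,[1+\mathcal C(s)]-a\int d\sigma\,n_F\,G,\label{D}\\
G&=\frac{4x^2-2sp_\perp^2}{4x^2-s^2},
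\end{align}
with $\omega\to\omega+i0$. Here $n_F(E)=\sum_\pm[e^{(E\pm\xi)/T}+1]^{-1}$, and the vacuum polarization is
\be
\mathcal C=\frac{as}{3}\int_{4m^2}^\infty\frac{ds'}{s'(s'-s)}
\Big(1+\frac{2m^2}{s'}\Big)\sqrt{1-\frac{4m^2}{s'}}.
\label{C}
\ee
For $T>0$, $n_F$ is strictly decreasing and smaller than one. For $T=0$, we take $\xi>m$, so that $n_F=\Theta(\xi-E)$. We assume throughout that
\be
a\le\frac1{400},\quad
L\equiv a\int_m^\infty n_F\frac{dE}{E}\le\frac12,
\label{hyp}
\ee
and we consider spacelike momenta only where $\mathcal C\ge-1/2$, which removes the Landau ghost. The physical coupling is $a\simeq1/430.5$. At $T=0$ we have $L=a\ln(\xi/m)$, so that eq.~(\ref{hyp}) allows $\xi$ up to $10^{93}m$.

With the vacuum term restored, the effective responses of Ref.~\cite{CRS} are
\be
\epsilon_{\rm eff}=\mu_{\rm eff}^{-1}=D/s\equiv\epsilon .
\ee
For a transverse field of amplitude $\vec{\mathsf E}$, Maxwell's equations give
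\be
(\omega^2\epsilon_{\rm eff}-k^2\mu_{\rm eff}^{-1})\,\vec{\mathsf E}
=s\,\epsilon\,\vec{\mathsf E}=D\,\vec{\mathsf E}=0 .
\ee
The photonic mode of Ref.~\cite{CRS} is the apparent solution $s=0$. At $s=0$, however, $x>0$ and $G=1$, so that
\be
D(k,k)=-m_\infty^2,\qquad m_\infty^2\equiv a\int d\sigma\,n_F>0 .
\label{cone}
\ee
The divergence $\epsilon\to-\infty$ noticed in Ref.~\cite{CRS} is a simple pole, and it cancels the factor $s$. There is no wave on the light cone, and the waves of the gas are the zeros of $\epsilon$.

We call a point with real $\omega,k>0$ {\it lossless} if ${\rm Im}\,D$ vanishes in a neighborhood of it. A lossless wave is a zero of $D$ at such a point. Its mean energy density and flux, including the parts carried by the particles, follow from the standard expressions for a spatially dispersive medium \cite{LL,AG}, with transverse permittivity $\epsilon_T=(D+k^2)/\omega^2$:
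\begin{align}
U&=\frac{\partial_\omega D}{4\omega}|\mathsf E|^2
=\frac12\,(\dw\epsilon)\,|\mathsf E|^2,\\
\vec S&=-\frac{\partial_kD}{4\omega}|\mathsf E|^2\hat q
=\frac{\vec q}{2\omega}\,(\dk\epsilon)\,|\mathsf E|^2 .
\end{align}
We have introduced the operators
\be
\dw=\frac{s}{2\omega}\,\partial_\omega,\qquad
\dk=-\frac{s}{2k}\,\partial_k .
\ee
The group velocity is $\vec S/U$. We will find $U>0$ in all cases. A wave is therefore forward, with $n_{\rm eff}=k/\omega$, if $\dk\epsilon>0$, and backward, with $n_{\rm eff}=-k/\omega$, if $\dk\epsilon<0$.

\section{Lossless propagation}
\label{PROP}

We first exclude spacelike waves, $s=-Q^2<0$. For $T>0$, Landau damping covers the whole spacelike region. For $T=0$, it is absent only above or below the particle-hole continuum \cite{Tsytovich,MMW}, that is, for
\be
2(\xi\omega-p_Fk)>Q^2\quad\text{or}\quad2(\xi\omega+p_Fk)<Q^2 .
\ee
In the first case, $2x>Q^2$ throughout the Fermi sphere, because $E\omega-pk$ decreases with $p$. Then $G>0$ and $D<0$.

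In the second case, $2|x|<Q^2$ throughout the sphere, and $2p_F<Q^2/k\le Q$. In the frame where the frequency vanishes, $x=-Qp_z'$, so the sphere lies within $|p_z'|<Q/2$. At fixed $p_z'$, it occupies the interval
\be
\sqrt{m^2+p_z'^2}\le E'\le(\xi Q-\omega p_z')/k .
\ee
Both ends have slope smaller than one in modulus, so the length of the interval is at most $Q-2|p_z'|$. Also,
\be
|G|=\frac{4p_z'^2+2p_\perp^2}{Q^2-4p_z'^2}\le\frac{3Q^2/2}{Q^2-4p_z'^2}.
\ee
Hence $\int d\sigma\,n_F|G|\le3Q^2$, and $D\le-Q^2(1+\mathcal C-3a)<0$. Together with eq.~(\ref{cone}), this shows that all lossless waves have $k<\omega$.

For $s>0$, we set $\omega=\sqrt s\cosh\chi$ and $k=\sqrt s\sinh\chi$. In the variables $(s,\chi)$,
\be
\dk=s\partial_s-\tfrac12\coth\chi\,\partial_\chi,\quad
\dw=s\partial_s-\tfrac12\tanh\chi\,\partial_\chi .
\label{ops}
\ee
From now on, primes refer to the frame where the wavevector vanishes. There $x=\sqrt s\,E'$ and $E=E'\cosh\chi+p_z'\sinh\chi$. With $w=p_\perp^2/(2E'^2)<1/2$, we have
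\begin{align}
G&=(1-w)\Big[1+\frac{s}{4E'^2-s}\Big],\\
\mathcal C&=a\int d\sigma\,(1-w)\Big[\frac1{4E'^2-s}-\frac1{4E'^2}\Big].
\end{align}
The second formula becomes eq.~(\ref{C}) on integrating over the directions of $\vec p\,'$ and setting $s'=4E'^2$. Combining the medium and the vacuum gives
\be
\epsilon=1-\frac{\Omega^2(\chi)}{s}-\Lambda(\chi)+R(s,\chi),
\label{rep}
\ee
where
\begin{align}
\Omega^2&=a\int d\sigma\,n_F(1-w)\le m_\infty^2,\\
\Lambda&=a\int d\sigma\,n_F\frac{1-w}{4E'^2}\le L,\label{Lam}\\
R&=as\int d\sigma\,\frac{(1-n_F)(1-w)}{4E'^2(4E'^2-s)} .\label{R}
\end{align}
The bound on $\Lambda$ follows from
\be
\langle E'^{-2}\rangle=(p^2+m^2\cosh^2\chi)^{-1}\le E^{-2}.
\label{avg}
\ee
Dropping $\Lambda$ and $R$ gives the dispersion relation of Ref.~\cite{BS}.

Only $R$ can have an imaginary part. The lossless timelike region is thus $0<s<4E_0^2$, where $E_0$ is the least $E'$ on the support of $1-n_F$. For $T>0$, $E_0=m$. For $T=0$, with $\xi=m\cosh\zeta$,
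\be
E_0=\begin{cases}m\cosh(\zeta-\chi),&\chi<\zeta,\\ m,&\chi\ge\zeta.\end{cases}
\ee
For $\chi<\zeta$, the boundary is the Pauli-blocked pair edge \cite{MMW}
\be
\omega_+(k)=\xi+\sqrt{m^2+(p_F-k)^2},\qquad k<2p_F .
\ee

In the lossless region, $R$ is positive and increases with $s$. Hence, {\it at fixed $\chi$, $\epsilon$ increases strictly with $s$}, starting from $-\infty$. Moreover, wherever $\epsilon\le0$,
\be
\Omega^2/s\ge1-L\ge1/2 .
\label{shell}
\ee
At $T=0$ we have $m_\infty^2\le2ap_F^2$, and eq.~(\ref{shell}) implies
\be
s\le4ap_F^2\le p_F^2/100 .
\label{small}
\ee

We now bound the flux. Let $T=0$, and consider any lossless timelike point with
\be
s\le\max(4m^2,\xi^2/4).
\label{range}
\ee
Write $R-\Lambda=X_1-X_w$, where, for $g=1$ or $g=w$,
\be
X_g=a\int d\sigma\,g\Big[\frac{\Theta(E-\xi)}{4E'^2-s}-\frac1{4E'^2}\Big].
\ee
At fixed $s$ and $\vec p\,'$, only the step function depends on $\chi$, and $\partial_\chi E=p_z$. Therefore
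\be
\partial_\chi\Omega^2=4ap_F^2\langle uw\rangle,\quad
\partial_\chi X_w=4ap_F^2\Big\langle\frac{uw}{4E'^2-s}\Big\rangle,
\ee
with averages taken on the Fermi surface. Both are nonnegative, because $p_\perp^2$ is even in $u$ while $E'=\xi\cosh\chi-p_Fu\sinh\chi$ decreases with $u$. Appendix \ref{AppA} shows that $0\le s\partial_sX_w\le16a/9$. By eq.~(\ref{ops}), both $\mathsf d=\dk$ and $\mathsf d=\dw$ satisfy
\be
\mathsf d\Big(-\frac{\Omega^2}{s}-X_w\Big)\ge\frac{\Omega^2}{s}-\frac{16a}{9}.
\label{part1}
\ee

We evaluate $X_1$ in the frame of the gas. The angular integral is elementary, and gives
\be
X_1=a\int_m^\infty dE\Big[\Theta(E-\xi)\,j-\frac{p}{p^2+m^2\cosh^2\chi}\Big],
\label{X1}
\ee
where
\begin{gather}
j\equiv4p\Big\langle\frac1{4E'^2-s}\Big\rangle=\frac{\artanh t}{k},
\qquad t=\frac{4pk}{N},\label{j}\\
N=4p^2+\Delta,\qquad\Delta=\frac{4m^2\omega^2}{s}-s .
\end{gather}
For $E\ge\xi$ we have $t<1$, since $N-4pk=(2E'_++\sqrt s)(2E'_--\sqrt s)>0$, where $E'_\pm$ are the extreme values of $E'$ at fixed $E$.

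The last term of eq.~(\ref{X1}) does not depend on $s$. Since $dE\le dp$, its contribution to $\partial_\chi X_1$ lies between $0$ and
\be
a\int_0^\infty\frac{2p\,m^2\sinh\chi\cosh\chi}{(p^2+m^2\cosh^2\chi)^2}\,dp=a\tanh\chi .
\ee
It thus contributes between $-a/2$ and $0$ to both $\dk X_1$ and $\dw X_1$.

For the other term, we use
\be
\partial_\omega\Delta=-2\omega\Big(1+\frac{4m^2k^2}{s^2}\Big),\quad
\partial_k\Delta=2k\Big(2+\frac\Delta s\Big).
\ee
The first relation gives $\dw j\ge0$. The second gives
\be
t^2-\frac{k\,\partial_k\Delta}{N}=-\frac{2k^2\Delta(N+2s)}{sN^2},
\ee
and, since $k\partial_kt=t(1-k\partial_k\Delta/N)$, the exact identity
\be
\dk j=\frac{4p\,\Delta\,(1+2s/N)}{N^2-16p^2k^2}+\frac{s\,(\artanh t-t)}{2k^3}.
\label{key}
\ee
Its last term is nonnegative. Adding these contributions to eq.~(\ref{part1}), we arrive at
\be
\dw\epsilon\ge\frac{\Omega^2}{s}-3a,\qquad
\dk\epsilon\ge\frac{\Omega^2}{s}-3a-Z,
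\label{main}
\ee
\be
Z=-4a\Delta\int_\xi^\infty\frac{p\,(1+2s/N)}{N^2-16p^2k^2}\,dE .
\label{Z}
\ee
The only term that can reverse the flux is $Z$, and it is positive only if $\Delta<0$, that is, if $s>2m\omega$.

To reach $T>0$, we superpose Fermi spheres, a device due to Maldague \cite{Maldague}. Because $n_F$ is decreasing and smaller than one,
\be
n_F(E)=\int d\rho(\xi')\,\Theta(\xi'-E).
\ee
The probability measure $\rho$ has density $-n_F'(\xi')$ for $\xi'>m$, and weight $1-n_F(m)$ on the empty sphere $\xi'=m$. Both $\epsilon$ and $\Omega^2$ are affine in $n_F$, so they are the averages of their $T=0$ values. The exponential decay of $\rho$ lets us differentiate under the average. Lossless points now have $s<4m^2$. There, eq.~(\ref{range}) holds and $\Delta>0$ for every $\xi'$. Hence eq.~(\ref{main}) holds at $T>0$ with $Z$ omitted.

By eqs.~(\ref{shell}), (\ref{small}), and (\ref{main}), every lossless wave has $\dw\epsilon>0$, which completes (A). We have also shown that
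\be
\dk\epsilon\ge1-L-3a>0.49
\label{forward}
\ee
at every lossless timelike point with $\epsilon\le0$, provided that $T>0$ or $s\le2m\omega$. In particular, all lossless waves are forward at $T>0$.

\section{Threshold for a negative index}
\label{NEG}

Let $T=0$. We call a lossless timelike point {\it anomalous} if $\epsilon\le0$ and $\dk\epsilon\le0$ there. Every wave that is not forward is anomalous, and we begin by locating such points.

They have $\Delta<0$, hence $s>4m^2$, and we may write $\sqrt s=2m\cosh y$ with $y>0$. Define
\be
p_{1,2}=m\sinh(y\pm\chi),\qquad E_{1,2}=m\cosh(y\pm\chi).
\ee
These are the momenta and energies of a pair emitted along the axis:
\be
\omega=E_1+E_2,\quad k=p_1-p_2,\quad\Delta=-4p_1p_2 .
\ee
The absence of loss means $y<\zeta-\chi$, so $0<p_2<p_1<p_F$. Equation (\ref{Z}) becomes
\be
Z=ap_1p_2\int_\xi^\infty\frac{p\,(1+2s/N)\,dE}{(p^2-p_1^2)(p^2-p_2^2)} .
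\label{Z2}
\ee
Since $4p_1p_2<s$, eq.~(\ref{small}) gives $N\ge399s$ and $p_2^2\le p^2/400$ in the integrand. With $\delta=1-p_1^2/p_F^2$, we obtain
\begin{align}
Z&\le1.01\,ap_1p_2\int_{p_F}^\infty\frac{dp}{p(p^2-p_1^2)}\nonumber\\
&=0.505\,\frac{ap_1p_2}{p_F^2}\,\frac{\ln(1/\delta)}{1-\delta}
\le0.505\,\frac{ap_1p_2}{p_F^2}\Big(1+\ln\frac1\delta\Big).
\end{align}
By eqs.~(\ref{shell}) and (\ref{main}), an anomalous point needs $Z>0.49$. Therefore
\be
1+\ln\frac1\delta>\frac{0.97\,p_F^2}{ap_1p_2}\ge\frac{0.97}{a^2}.
\label{delta}
\ee

This has two consequences. First, the point is exponentially close to the pair edge:
\be
\omega_+(k)-\omega\le2(p_F-p_1)\le2p_F\delta<p_Fe^{-0.9/a^2}.
\label{thin}
\ee
Second, the middle member of eq.~(\ref{delta}) exceeds $388\,p_F/p_2$, which in turn exceeds $1+2\ln(p_F/p_2)$. Thus $\delta\,p_F^2<p_2^2$, and
\be
\omega-\xi-m=\frac{p_2^2}{E_2+m}-\frac{\delta\,p_F^2}{\xi+E_1}>0 .
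\ee
So {\it every anomalous point has $\omega>\xi+m$ and $k<p_F$}.

The point $(\omega,k)=(\xi+m,p_F)$ is the minimum of the pair edge, and corresponds to $\chi=\zeta/2$. The function $\epsilon$ is continuous up to the edge (Appendix \ref{AppA}). Its value at the minimum, computed in Appendix \ref{AppB}, is
\be
h\equiv\epsilon(\xi+m,p_F)=1-a\,\Phi(r),\qquad r=\xi/m,
\ee
\begin{align}
\Phi={}&\frac{r(3r+1)}{3\sqrt{r^2-1}}-\frac{r(5r^2+6r-3)}{3(r^2-1)^{3/2}}\ln r-\frac59\nonumber\\
&+\frac{\operatorname{arcosh}r}{3}\Big[2+\frac{(r+2)\sqrt{r^2-1}}{(r+1)^2}\Big]-\frac{2}{3(r+1)} .
\label{Phi}
\end{align}
We also show there that $h$ has a single zero $\xi_c$, and that $h<0$ exactly when $\xi>\xi_c$.

Suppose that a lossless wave $(\omega,k)$ is not forward. The ray joining it to the origin crosses the line of frequency $\xi+m$ at some $k_0<k<p_F$. Since $\epsilon$ increases along rays, $\epsilon(\xi+m,k_0)<0$. The part of that line with wavenumber in $[k_0,p_F)$ is lossless and has no anomalous point, so $\partial_k\epsilon<0$ on it wherever $\epsilon\le0$. Hence $\epsilon$ keeps decreasing up to $p_F$, and $h<0$. A wave that is not forward thus requires $\xi>\xi_c$, which completes (B).

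Conversely, let $\xi>\xi_c$, and let $H(\chi)$ be the value of $\epsilon$ on the edge $s=4E_0^2$. Then $H(\zeta/2)=h<0$. For small $\chi$, $E_0$ is close to $\xi$, and eq.~(\ref{rep}) gives
\be
H\ge1-L-\frac{ap_F^2}{2E_0^2}>0 .
\ee
Let $\chi_1\in(0,\zeta/2)$ be the first zero of $H$. For each $0<\chi<\chi_1$, there is exactly one lossless wave $s(\chi)$. As $\chi\uparrow\chi_1$, this wave tends to the edge, because $\epsilon(s,\chi_1)<0$ for every $s$ below the edge. Therefore
\be
p_1\to p_F,\qquad p_2\to m\sinh(\zeta-2\chi_1)>0,
\ee
and the integral (\ref{Z2}) diverges: $Z\to+\infty$.

By eq.~(\ref{key}), $-Z$ is an exact contribution to $\dk\epsilon$. All the other contributions stay bounded. This is evident for $\Omega^2/s$ and $\partial_\chi\Omega^2$, was shown above for the last term of eq.~(\ref{X1}), and is shown in Appendix \ref{AppA} for both derivatives of $X_w$. The last term of eq.~(\ref{key}) falls as $p^{-3}$, and is at most logarithmic at $p_F$, since $\artanh t=\artanh(p_1/p)-\artanh(p_2/p)$. Hence $\dk\epsilon\to-\infty$, while $\dw\epsilon>0$. The final arc of the branch consists of lossless backward waves.

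It remains to find the index of a backward wave. We have $\omega+k=E_1+p_1+(E_2-p_2)>2p_1$, so that eq.~(\ref{small}) gives
\be
e^{-2\chi}=\frac{s}{(\omega+k)^2}<\frac{a}{1-\delta}.
\label{chi}
\ee
Since $n_{\rm eff}=-\tanh\chi=-1+2/(e^{2\chi}+1)$ and $\delta<a$,
\be
-1<n_{\rm eff}<-1+2a .
\label{index}
\ee
With eq.~(\ref{thin}), this completes (C).

Both the threshold and the index have simple expansions. For large $r$,
\be
\Phi=r-\tfrac23\ln r+\ln2-\tfrac29+O(r^{-1}\ln r),
\ee
so that
\be
\frac{\xi_c}{m}=\frac\pi\alpha+\frac23\ln\frac\pi\alpha+\frac29-\ln2+O(\alpha\ln\alpha)\simeq434 .
\ee
This is $222$ MeV, or a density of $4.8\times10^{37}\,{\rm cm}^{-3}$. For a backward wave, $m/\xi=O(a)$, and so $\omega+k=2\xi[1+O(a)]$ and $m_\infty^2=2a\xi^2[1+O(a)]$. Equations (\ref{rep}), (\ref{Lam}), (\ref{chi}), (\ref{Rb}), and (\ref{Ob}) then give $s=2a\xi^2[1+O(L)]$, whence
\be
n_{\rm eff}=-1+\frac\alpha\pi\Big[1+O\Big(\alpha\ln\frac\xi m\Big)\Big].
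\ee

The mechanism is that the dispersion curve bends along the continuum edge that it approaches, as also happens in the magnetized vacuum \cite{Shabad}. In the REG, the edge descends for $k<p_F$ and ascends for $k>p_F$, and $\xi_c$ is the value at which the branch arrives at its minimum. The example of Ref.~\cite{MMW} has $p_F=40m$ and meets the edge at $k=47.7m$, on the ascending side.

We can now see why the argument of Ref.~\cite{Forcella} does not apply. It uses the Kramers-Kronig inequality $\partial_\omega\epsilon_T\ge0$, valid at fixed $k$, for the derivative along the dispersion curve. The omitted term is proportional to $\partial_k\epsilon_T$, which diverges on the arc just found.

\section{Refraction at an interface}
\label{SNELL}

Let a wave arrive from vacuum at an angle $\theta_0$ to the normal of a plane boundary. The frequency and the tangential wavevector are conserved, and a transmitted bulk wave must carry energy away from the boundary. The angle $\theta_2$ of its flux therefore obeys
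\be
\sin\theta_0=n_{\rm eff}\sin\theta_2,
\ee
with the sign of $n_{\rm eff}$ defined in section \ref{ER}.

Consider first frequencies too low to create a pair: $\omega<2m$ for $T>0$, or $\omega<\xi+m$ for $T=0$. The whole segment $0<k<\omega$ is then lossless. On it, $\partial_k\epsilon<0$ wherever $\epsilon\le0$, and $\epsilon\to-\infty$ as $k\to\omega$.

If $\epsilon(\omega,0)<0$, the segment has no zero. Thus, in the range below the plasmon frequency where Ref.~\cite{CRS} finds two negative responses, no lossless transverse wave can be transmitted. If $\epsilon(\omega,0)>0$, the segment has exactly one zero. It has $0<n_{\rm eff}<1$, and refracts positively for $\sin\theta_0<n_{\rm eff}$.

The backward waves of section \ref{NEG} have $\omega>\xi+m$. By eq.~(\ref{index}), they can be matched to an incident wave, with $\theta_2<0$, whenever $0<\sin\theta_0\le1-2a$. This covers angles of incidence up to $84^\circ$. The reflected and transmitted amplitudes depend on the microscopic structure of the surface, as in any spatially dispersive medium \cite{AG}, and we do not compute them.

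\section{Conclusions}
\label{CONC}

Within the RPA, the REG has a lossless transverse wave of negative index if and only if $T=0$ and $\xi>\xi_c\simeq434m$. The index is then close to $-1+\alpha/\pi$, and never equals $-1$. The low-frequency left-handed behavior proposed in Ref.~\cite{CRS} does not occur. Appendix \ref{AppC} shows that its bosonic counterpart \cite{Bose} does not occur either.

The backward waves show that (B) cannot be extended to higher densities, but they do not make the gas a usable LHM. The relative width in eq.~(\ref{thin}) is below $10^{-72000}$, far smaller than any broadening omitted by the RPA. Interactions also shift the electron dispersion relation, and with it the pair edge \cite{Braaten}. Our results do not cover damped waves, or magnetized or chirally imbalanced gases.

\appendix

\section{Phase-space bounds}
\label{AppA}

Let $T=0$ and $s\le4E_0^2$. At fixed $E'\ge E_0$, the empty states fill the interval $p'-\ell\le p_z'\le p'$, where
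\be
\ell=\min\Big\{2p',\;p'+\frac{E'\cosh\chi-\xi}{\sinh\chi}\Big\}.
\ee
We need an inequality of the form
\be
2p'\ell\le b\,(4E'^2-s).
\label{geo}
\ee
Since $\ell\le2p'$, it holds with $b=1$ if $s\le4m^2$, and with $b=4/3$ if $s\le E_0^2$.

If $\chi<\zeta$, then $\ell$ vanishes at $E'=E_0$. With $p_0^2=E_0^2-m^2$, and using $E'-E_0\le p'-p_0$, we find
\begin{gather}
\ell\le(1+\coth\chi)(p'-p_0),\\
4E'^2-s\ge4p'(p'-p_0).
\end{gather}
Hence eq.~(\ref{geo}) also holds with $b=(1-e^{-2\chi})^{-1}$.

Now assume eq.~(\ref{range}). If $s$ exceeds both $4m^2$ and $E_0^2$, then $\chi<\zeta$ and $\xi^2e^{-2\chi}\le E_0^2<s\le\xi^2/4$, so that $e^{-2\chi}<1/4$. We may therefore take $b=4/3$ throughout the range (\ref{range}).

The integral of $p_\perp^2$ over the empty interval is $p'\ell^2-\ell^3/3\le p'\ell^2$. Also,
\be
I\equiv\int_{E_0}^\infty\frac{dE'}{E'^2p'}=\frac{1-p_0/E_0}{m^2}\le\frac1{E_0^2}\le\frac4s .
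\ee
It follows that
\be
\partial_sX_w\le a\int_{E_0}^\infty\frac{p'\ell^2\,dE'}{E'^2(4E'^2-s)^2}
\le\frac{ab^2I}{4}\le\frac{16a}{9s},
\ee
\be
R\le as\int_{E_0}^\infty\frac{2\ell\,dE'}{4E'^2(4E'^2-s)}\le\frac{absI}{4}\le\frac{4a}3 .
\label{Rb}
\ee
With $b=(1-e^{-2\chi})^{-1}$, the same majorant $1/(E'^2p')$ shows, by dominated convergence, that $R$ and $\epsilon$ are continuous up to the edge for $0<\chi<\zeta$.

On the Fermi surface, $p_z'=p'-\ell$, so $p_\perp^2\le2p'\ell$. Equations (\ref{geo}) and (\ref{avg}) then give $\partial_\chi X_w\le2ab$.

Finally, let $v=(p/E)\tanh\chi$. Since $1-u^2\le2(1-vu)$, we have $w\le[(1-vu)\cosh^2\chi]^{-1}$. Averaging, and using $(\artanh v)/v\le\chi\coth\chi$, we get
\be
1-\frac{2\chi}{\sinh2\chi}\le\frac{\Omega^2}{m_\infty^2}\le1 .
\label{Ob}
\ee

\section{The response at the minimum of the pair edge}
\label{AppB}

For $T=0$ and $4m^2<s<4E_0^2$, Jancovici's formula \cite{Jancovici} reads as follows (see eq.~(2) of Ref.~\cite{MMW}, or eq.~(23b) of Ref.~\cite{SS}, which is exact at $T=0$):
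\begin{align}
{\rm Re}\!\int\! d\sigma\,n_FG={}&\frac{2\xi p_F(k^2+2\omega^2)}{3k^2}+\frac{2s\zeta}{3}\nonumber\\
&+c_1\ln\lambda_1-c_2\ln\lambda_2-c_3\ln\lambda_3 .
\end{align}
With $\sqrt s=2m\cosh y$ and $g_{\pm\pm}=2\xi\omega\pm s\pm2p_Fk$,
\begin{align}
c_1&=\frac{\xi\,[4\xi^2s+12m^2k^2+3s(\omega^2+k^2)]}{12k^3},\nonumber\\
c_2&=\frac{\omega\,[12\xi^2s+12m^2k^2+s(\omega^2+3k^2)]}{24k^3},\nonumber\\
c_3&=\tfrac16(s+2m^2)\tanh y,\nonumber\\
\lambda_1&=\frac{g_{+-}g_{-+}}{g_{++}g_{--}},\qquad
\lambda_2=\frac{g_{++}g_{-+}}{g_{+-}g_{--}},\nonumber\\
\lambda_3&=\frac{\sinh(\zeta+y+\chi)\sinh(\zeta+y-\chi)}{\sinh(\zeta-y+\chi)\sinh(\zeta-y-\chi)} .
\end{align}
The vacuum term is
\be
{\rm Re}\,\mathcal C=\frac a3\Big[\frac53+\frac{4m^2}{s}-2y\Big(1+\frac{2m^2}{s}\Big)\tanh y\Big].
\ee

Set $m=1$, $\chi=\zeta/2$, and $y=\zeta/2-\kappa$, and let $\kappa\downarrow0$. Then $\omega\to r+1$, $k\to p_F$, and $s\to2\omega$. To leading order,
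\begin{gather}
g_{++}=4r\omega,\qquad g_{+-}=4\omega,\nonumber\\
g_{-+}=4p_F^2,\qquad g_{--}=2p_F\kappa .
\end{gather}
Hence $\lambda_1/\lambda_2\to r^{-2}$, while $\lambda_2$ and $\lambda_3$ both behave as $2rp_F/\kappa$. Up to $O(\kappa)$, the coefficients are
\begin{gather}
c_1=\frac{r\omega(5r^2+6r-3)}{3p_F^3},\qquad c_2=\frac{2\omega^3(2r-1)}{3p_F^3},\nonumber\\
c_3=\frac{(r+2)p_F}{3\omega}=c_1-c_2 .
\end{gather}
The divergent logarithms cancel, leaving $-2c_1\ln r$. Substitution in eq.~(\ref{D}) yields eq.~(\ref{Phi}).

To see that $a\Phi=1$ has a single solution, note that eq.~(\ref{rep}) gives $a\Phi\le m_\infty^2/s+a\ln r$, that is, $\Phi\le r-1+\ln r$. Thus $\Phi<400\le1/a$ for $r\le300$. For $r\ge300$, the first term of eq.~(\ref{Phi}) has derivative greater than $0.99$. The coefficient of $-\ln r$ is positive, decreasing, and smaller than $2$, so the second term has derivative at least $-2/r$. The remaining terms are nondecreasing, because the square bracket equals $2+\tau(3-\tau^2)/2$ with $\tau=\tanh(\zeta/2)$. Therefore $\Phi'>0.98$ for $r\ge300$, and $\Phi$ crosses $1/a$ exactly once.

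\section{The charged Bose gas}
\label{AppC}

For spin-0 particles, the one-loop transverse kernel is \cite{KFH}
\be
D_B=s(1+\mathcal C_B)-\int d\nu\Big[1-\frac{2sp_\perp^2}{4x^2-s^2}\Big].
\ee
Here $d\nu=\frac12a\,n_B\,d\sigma$, where $n_B$ is the occupation of bosons plus antibosons, including any condensate. The vacuum term $\mathcal C_B$ is eq.~(\ref{C}) with $1+2m^2/s'$ replaced by $(1-4m^2/s')/4$.

On the light cone, $D_B=-\int d\nu<0$. For $s>4m^2$, pair creation is never blocked. For $s<0$, there is Landau damping if $T>0$. If $T=0$, all the particles are at rest, and $D_B<0$ for spacelike momenta below the Landau pole. Lossless waves therefore have $0<s<4m^2$, where
\be
D_B=s(1+\mathcal C_B)-\int d\nu+\int d\nu\,2p^2\Big\langle\frac{1-u^2}{4E'^2-s}\Big\rangle .
\label{DB}
\ee

For any continuous $\phi$, exchanging the order of integration gives
\be
\langle(1-u^2)\phi(u)\rangle=2\int_0^1d\beta\,\beta^2\langle\phi(\beta u)\rangle .
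\ee
Replacing $u$ by $\beta u$ at fixed $E$ amounts to replacing $p$ by $\beta p$ and $m^2$ by $E^2-\beta^2p^2\ge m^2$. The last term of eq.~(\ref{DB}) is thus a positive superposition of the functions $j$ of eq.~(\ref{j}), each with $\Delta>0$. Each of them increases with $\omega$ and, by eq.~(\ref{key}), decreases with $k$. Since $s\,\mathcal C_B$ increases with $s$,
\be
\partial_\omega D_B\ge2\omega,\qquad-\partial_kD_B\ge2k .
\ee
Every lossless transverse wave of the ideal Bose gas therefore has $0<n_{\rm eff}<1$, in both the normal and the condensed phase.

\end{document}
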